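# Directed simplicial and cubical approximation by rounding coordinates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Krishnan's directed simplicial and cubical approximation theorems, in their relative form and for diagrams of any shape. The approximating map is obtained by rounding local coordinates to 0 or 1. One elementary lemma provides the coordinates, and a second shows that the result does not depend on their choice. Gluing, naturality and the relative condition all follow from this independence. The same two lemmas prove Krishnan's comparison of two directed homotopy relations.

## 1. Results and previous work

Write $|Y|$ for the directed realization of a simplicial or cubical set $Y$. It is a *stream*, a kind of locally preordered space. Let $I=[0,1]$ be the directed interval. A *directed homotopy* is a stream map $X\times I\to X'$, and $\sim$ is the equivalence relation that directed homotopies generate.

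Let $\operatorname{tri}$ be triangulation and $\operatorname{qua}$ its right adjoint. The $N$-fold edgewise or cubical subdivision comes with natural maps
$$\varphi:|\operatorname{sd}_NY|\cong|Y|,\qquad \gamma_{N,j}:\operatorname{sd}_NY\to Y\quad(0\le j<N).$$
Definitions are recalled in §2.

In the next two theorems, all objects are diagrams indexed by an arbitrary small category $\mathcal G$, and all maps and homotopies are natural. A diagram is *finite*, or *compact*, if the coproduct of its values is.

**Theorem 1.** *Let $D$ be a cubical set, and suppose that either*

- **(a)** *$B,C$ are simplicial sets and $T=\operatorname{tri}D$; or*
- **(b)** *$B,C$ are cubical sets and $T=D=\operatorname{qua}E$ for a simplicial set $E$.*

*Let $C$ be finite. Let $\beta:B\to C$ and $\alpha:B\to T$ be maps, and let $f:|C|\to|T|$ be a stream map with $f|\beta|=|\alpha|$. Then for all sufficiently large $N$ and all integers $j$ with $N/4\le j\le 3N/4$, there is a map $\psi:\operatorname{sd}_NC\to T$ such that*
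$$\psi\circ\operatorname{sd}_N\beta=\alpha\circ\gamma_{N,j}\qquad\text{and}\qquad|\psi|\sim f\varphi .$$

Neither $B$ nor $D$ need be finite, and $\beta$ need not be injective.

**Theorem 2.** *Let $X$ be a compact stream and $D$ a cubical set. Stream maps $f,f':X\to|D|$ satisfy $f\sim f'$ if and only if they are homotopic through stream maps.*

### Previous work

Fajstrup [2] proved approximation theorems for directed paths and homotopies between them. The general results are due to Krishnan [4, §8.3]. His simplicial approximation theorem and its cubical corollary are the case
$$N=2^k,\qquad j=5\cdot2^{k-3}$$
of Theorem 1, where $\gamma_{N,j}$ is his map $\gamma^{k-3}\bar\gamma\gamma\bar\gamma$ (see §6). Theorem 2 is also his.

The proof in [4] lifts maps locally to cubes, and it chooses the lifts functorially. This requires:

- a calculus of supports;
- retractions of the cells of a double subdivision, and their naturality;
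- a theorem that inclusions of cubical sets realize to stream embeddings;
- a lifting lemma for fourfold iterated subdivision, applied over auxiliary index categories.

The cubical case also requires that $\operatorname{qua}\circ\operatorname{tri}$ be cocontinuous. The sequel [5] proves an equivalence of homotopy categories, which we do not address. It streamlines the local lifting argument but keeps the method, as does the uniform analogue [6]. I know of no proof of the general theorems by another method.

### What is new

The contribution is the proof, which uses none of the results just listed. We choose local lifts arbitrarily and show that any two small lifts give the same answer (Lemma 4). One argument then covers both cases of Theorem 1, for all large $N$ and a range of $j$. An example in §6, not used in the proof, shows that $j$ cannot be fixed in advance.

Two ideas are retained from [4]: collapsing a collar to obtain local lifts, and connecting two maps through a lattice operation. Collars and coordinatewise self-maps also appear in Raussen's work on directed paths [8]. Our measure of smallness resembles his $L^1$-length [7].

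## 2. Definitions in coordinates

### Cubical sets

The category $\square$ has objects $[1]^n=\{0,1\}^n$. Its morphisms are generated by deleting a coordinate and by inserting a constant coordinate $0$ or $1$. Composites of deletions are *projections*. A cubical set $D$ is a presheaf on $\square$.

The morphisms $\delta$ of $\square$ act on tuples from any set $S$ with two distinct marked elements $0,1$. Put
$$D\langle S\rangle=\Big(\coprod_nD_n\times S^n\Big)\Big/\big((c\delta,x)\approx(c,\delta x)\big),$$
and write $[c;x]$ for the class of $(c,x)$. Every function $S\to S'$ preserving $0$ and $1$ induces a function $D\langle S\rangle\to D\langle S'\rangle$, coordinatewise and naturally in $D$. The realization $|D|$ is $D\langle I\rangle$ with the quotient topology.

A pair $(c,x)$ can be *reduced* in two steps. First delete the coordinates equal to $0$ or $1$, replacing $c$ by the corresponding face. Then write that face as $e\pi$, with $e$ nondegenerate and $\pi$ a projection, and apply $\pi$ to the remaining coordinates. This gives $[c;x]=[e;y]$, where $y$ is a subtuple of $x$ with no marked entry.

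**Each class has exactly one reduced representative.** This is the usual Eilenberg–Zilber argument. Suppose $e\pi=e'\pi'$ with $e,e'$ nondegenerate, and let $\delta$ be a section of $\pi$. Since $e=e'\pi'\delta$ is nondegenerate, $\pi'$ keeps every coordinate that $\pi$ keeps. By symmetry $\pi=\pi'$, and then $e=e'$. So reduction involves no choices. It gives the same result on $(c\delta,x)$ and $(c,\delta x)$ when $\delta$ is one insertion or deletion, and hence is constant on classes.

The space $|D|$ is a CW complex with one open cell for each nondegenerate cube. A compact subset meets only finitely many open cells.

### Notation for both cases

A *cell* is a simplex in case (a) and a cube in case (b). The standard $m$-cell is
$$P^m=\{1\ge x_1\ge\dots\ge x_m\ge0\}\ \text{ in case (a)},\qquad P^m=I^m\ \text{ in case (b)},$$
ordered coordinatewise. Its vertex poset $V^m=P^m\cap\{0,1\}^m$ is $[m]$ or $[1]^m$, respectively. An $m$-cell $\sigma$ of $Y$ has a characteristic map $|\sigma|:P^m\to|Y|$.

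Let $M_m$ be the set of monotone maps $V^m\to[1]$, with the two constants marked. A cube $c\in D_n$ and a monotone map $w:V^m\to[1]^n$ determine an $m$-cell $c\cdot w$ of $T$:

- In case (a), $T_m=D\langle M_m\rangle$ by the definition of triangulation, and $c\cdot w=[c;w]$. The standard homeomorphism $|T|\cong|D|$ identifies $|c\cdot w|(t)$ with $[c;|w|(t)]$, where $|w|$ is the affine extension of $w$.
- In case (b), $c$ is a simplicial map $\operatorname{nerve}([1]^n)\to E$, and $c\cdot w=c\circ\operatorname{nerve}(w)$.

In both cases $(c\delta)\cdot w=c\cdot(\delta w)$ for $\delta$ in $\square$. Also $(c\cdot w)\rho=c\cdot(w\rho)$ for every simplicial, respectively cubical, operator $\rho$.

### Subdivision

Given $N$ and $j$, to *round* a number is to replace it by $1$ if it is at least $1-j/N$, and by $0$ otherwise. For $u:P^m\to I^n$, let $\bar u:V^m\to[1]^n$ be obtained by restricting to vertices and rounding every coordinate. We use the following description of subdivision.

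> **(Sd)** For each $m$-cell $\sigma$ of $\operatorname{sd}_NY$ there are a nondegenerate $n$-cell $\tau$ of $Y$ and a monotone affine map $A:P^m\to P^n$, each coordinate of which varies by at most $1/N$, such that
> $$\varphi|\sigma|=|\tau|A,\qquad\gamma_{N,j}(\sigma)=\tau\bar A.$$

For cubical sets this is the definition. The subdivision replaces each cube by its grid of mesh $1/N$, the map $\varphi$ is the evident homeomorphism, and $\gamma_{N,j}$ rounds the grid.

For simplicial sets, $(\operatorname{sd}_NY)_m=Y_{N(m+1)-1}$, where the ordinal is viewed as $N$ consecutive copies of $[m]$, numbered from $0$. The map $\gamma_{N,j}$ restricts to copy $j$, and the homeomorphism $\varphi$ averages the copies [1, §1]. Write $\sigma=\tau\eta$ with $\tau$ nondegenerate and $\eta:[N(m+1)-1]\to V^n$ monotone. Then $A$ sends vertex $i$ to
$$\frac1N\sum_{l=0}^{N-1}\eta\big(l(m+1)+i\big).$$
Each coordinate of $\eta$ is a nondecreasing sequence of zeros and ones. So that coordinate of the average varies with $i$ by at most $1/N$, and it is at least $1-j/N$ exactly when the term $l=j$ is $1$. This proves (Sd).

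### Streams

A stream [3] is a weak Hausdorff k-space with a preorder $\le_U$ on each open set $U$, such that the preorder on a union of open sets is generated by the preorders on its members. There is also a compact generation axiom, which is automatic for the preorders defined by paths below. A stream map is a continuous map $f$ such that $x\le_{f^{-1}U}y$ implies $fx\le_Ufy$.

From [3, §5] we use that streams form a cocomplete Cartesian closed category, with colimits and products formed on underlying k-spaces. In particular, directed homotopies on a realization can be defined cell by cell.

The preorder of the stream $P^m$ on a relatively open box is the coordinatewise order, and $|Y|$ is the colimit of its cells. Two facts follow directly.

**(S1)** *In $|Y|$, we have $x\le_Uy$ if and only if a finite chain of increasing line segments in cells leads from $x$ to $y$ inside $U$.*

Here "increasing" means nondecreasing in every coordinate. These relations are forced by the characteristic maps. They already satisfy the union axiom, since segments can be cut into short pieces, so they define the colimit.

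**(S2)** *A map $H:X\to|D|$ is a stream map if $X$ is covered by open sets $W$ on which $H=[c;w]$, with $w:W\to I^n$ continuous and monotone for $\le_W$.*

Indeed, for $O$ open, $H^{-1}O$ is covered by the sets $w^{-1}R$, where $R$ is an open box with $|c|(R)\subset O$. If $x\le_{w^{-1}R}y$, then the segment from $wx$ to $wy$ is increasing and lies in $R$.

The homeomorphisms $\varphi$ and $|\operatorname{tri}D|\cong|D|$ cut each cell into finitely many standard cells, up to translation, positive scaling and permutation of coordinates. They cut an increasing segment into finitely many increasing segments, so they are stream isomorphisms by (S1). We identify $|T|$ with $|D|$.

## 3. Charts

For $0<a<1/2$ define a discontinuous function $q_a:I\to I$ by
$$q_a(x)=\begin{cases}0,&x<a,\\ x,&a\le x\le1-a,\\ 1,&x>1-a.\end{cases}$$
It acts coordinatewise on the set $|D|$, and $q_bq_a=q_b$ for $a\le b$.

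**Definition.** Let $Z$ be a nonempty set. A *chart* for a function $g:Z\to|D|$ is a cube $c\in D_n$, possibly degenerate, together with a function $u:Z\to I^n$ such that
$$q_{1/8}\,g(z)=[c;q_{1/8}\,u(z)]\ \text{ for all }z,\qquad\sum_{i=1}^n(\sup u_i-\inf u_i)<\frac1{16}.$$

The following property is immediate.

> **(C)** If $(c,u)$ is a chart for $g$, then $(\lambda c,u\rho)$ is a chart for $|\lambda|g\rho$, for every cubical map $\lambda:D\to D'$ and every function $\rho:Z'\to Z$ with $Z'\ne\varnothing$.

**Lemma 3 (existence).** *Every point $p\in|D|$ has an open neighbourhood $U$ whose inclusion has a chart $(c,u)$ with $u$ continuous and monotone for $\le_U$.*

*Proof.* Let $p=[c;x]$ be reduced, with $c\in D_n$. Choose $0<a\le1/8$ so that $x\in J^n$, where $J=(a,1-a)$. Let $U$ be the set of $y\in|D|$ such that
$$q_ay=[c;u(y)]\quad\text{for some }u(y)\in J^n .$$
Then $p\in U$, and $u(y)$ is unique because this representative is reduced. Applying $q_{1/8}$ gives the first condition on a chart.

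Let $d$ be any cube and suppose $[d;z]\in U$. Reducing $(d,q_az)$ deletes the coordinates with $z_i<a$ or $z_i>1-a$, and then projects the others to a subtuple $z_K=(z_i)_{i\in K}$. By uniqueness, the result is $(c,z_K)$ and $z_K\in J^n$.

Consider the points $z'$ such that
$$z'_i<a\ \text{ if }z_i<a,\qquad z'_i>1-a\ \text{ if }z_i>1-a,\qquad z'_i\in J\ \text{ if }i\in K.$$
They form an open box around $z$. For each of them, the same face and the same projection give $[d;q_az']=[c;z'_K]$.

Thus $|d|^{-1}U$ is open, and on it $u\circ|d|$ is locally a coordinate projection. So $U$ is open, $u$ is continuous, and $u$ is monotone by (S1). Shrinking $U$ around $p$ gives the bound $1/16$. ∎

We call such a set $U$ a *chart domain*.

**Lemma 4 (independence).** *Let $F$ be a set of functions $Z\to I$ containing the constants $0$ and $1$. Let $S$ be a set with marked elements $0,1$, and let $\Lambda:F\to S$ satisfy*
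$$\Lambda(w)=0\ \text{ if }w<\tfrac14\text{ everywhere},\qquad\Lambda(w)=1\ \text{ if }w>\tfrac34\text{ everywhere}.$$
*Then $[c;\Lambda u_1,\dots,\Lambda u_n]\in D\langle S\rangle$ is the same for all charts $(c,u)$ for a given $g:Z\to|D|$ whose coordinates $u_i$ lie in $F$.*

*Proof.* Take two such charts $(c,u)$ and $(c',u')$. As $w$ runs over the coordinates of both, the intervals $[\inf w,\sup w]$ have total length less than $1/8$. So there is an $a\in(1/8,1/4)$ such that neither $a$ nor $1-a$ lies in any of them.

Each coordinate $w$ is then everywhere below $a$, everywhere in $(a,1-a)$, or everywhere above $1-a$. Accordingly $q_aw$ is $0$, $w$ or $1$. In all three cases $q_aw\in F$ and $\Lambda(q_aw)=\Lambda(w)$.

Reduce $[c;q_au]$ in $D\langle F\rangle$ to $[e;v]$. The cube $e$ is nondegenerate, and each coordinate of $v$ takes all its values in $(0,1)$. So for every $z\in Z$, the pair $(e,v(z))$ is the reduced representative of the point
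$$[c;q_au(z)]=q_ag(z).$$
Hence $e$ and $v$ are determined by $g$ and $a$. The same applies to $(c',u')$, so $[c;q_au]=[c';q_au']$ in $D\langle F\rangle$. Now apply $\Lambda$. ∎

Some smallness condition is needed here. In $I^2/\partial I^2$, the constant path at the base point lifts both to a constant path and to a boundary path from $(0,0)$ to $(1,1)$. These lifts round to different edges.

We need one more piece of notation. Put
$$h(x)=\min\big(1,\max(0,2x-\tfrac12)\big),\qquad\mu(x,y,s)=\max\big(x,\min(y,s)\big).$$
The map $h$ is $0$ on $[0,1/4]$ and $1$ on $[3/4,1]$. In particular $hq_{1/8}=h$, so every chart for $g$ satisfies
$$hg=[c;hu].\tag{1}$$

The map $\mu$ is continuous and monotone. It equals $x$ at $s=0$ and is symmetric in $x,y$ at $s=1$. We apply it coordinatewise to tuples $x,y$. Since $\mu(0,0,s)=0$ and $\mu(1,1,s)=1$,
$$\delta\mu(x,y,s)=\mu(\delta x,\delta y,s)\quad\text{for all }\delta\text{ in }\square.\tag{2}$$
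The formulas $[c;\mu(x,hx,s)]$ and $[c;\mu(hx,x,s)]$ therefore define directed homotopies on $|D|$ from $\mathrm{id}$ and from $h$ to a common map. Thus
$$h\sim\mathrm{id}_{|D|},\quad\text{naturally in }D.\tag{3}$$

## 4. Proof of Theorem 1

We work at every object of $\mathcal G$ and omit the object from the notation.

**Step 1: the choice of $N$.** The values of $C$ have finitely many nondegenerate cells $\tau$ in total. For each one, pull back the chart domains along $f|\tau|$. Let $\varepsilon$ be a common Lebesgue number of these covers in the sup metric. Let $n_0$ bound the dimensions of the open cells of $|D|$ that meet the compact image of $f$. Take any
$$N>\max(1/\varepsilon,\,16n_0)$$
and any $j$ with $N/4\le j\le3N/4$. The rounding threshold $1-j/N$ then lies in $[1/4,3/4]$.

For an $m$-cell $\sigma$ of $\operatorname{sd}_NC$, consider the stream map
$$g_\sigma=f\varphi|\sigma|:P^m\to|D|.$$
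By (Sd), its image lies in a chart domain. So by (C), it has a *monotone chart*, meaning a chart $(c,u)$ with $u:P^m\to I^n$ continuous and monotone.

**Step 2: the map $\psi$.** Fix $t\in P^m$. Apply Lemma 4 to the continuous monotone functions $P^m\to I$, with $\Lambda(w)=(\bar w,hw(t))$. It shows that the class
$$\big[c;\,(\bar u_i,\,hu_i(t))_{i=1}^n\big]\in D\langle M_m\times I\rangle\tag{4}$$
does not depend on the monotone chart for $g_\sigma$. In particular, we may define
$$\psi(\sigma)=c\cdot\bar u .$$

Let $\rho$ be a simplicial or cubical operator, and let $\lambda$ be an arrow of $\mathcal G$. By (C), we may use the chart $(c,u|\rho|)$ for $g_{\sigma\rho}$ and the chart $(\lambda c,u)$ for $g_{\lambda\sigma}$. These give
$$\psi(\sigma\rho)=\psi(\sigma)\rho,\qquad\psi(\lambda\sigma)=\lambda\psi(\sigma).$$
So $\psi$ is a map of diagrams $\operatorname{sd}_NC\to T$.

**Step 3: the relative condition.** Let $\sigma$ be a cell of $\operatorname{sd}_NB$, with $\tau$ and $A$ as in (Sd), and put $\sigma'=(\operatorname{sd}_N\beta)(\sigma)$.

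Write $\alpha\tau=c\cdot b$, where $c$ is nondegenerate and each component of $b$ is a coordinate function. In case (a) this is the reduced form, since the nonconstant elements of $M_n$ are the coordinate functions. In case (b), take $b$ to be a projection. In either case $|\alpha\tau|(x)=[c;b(x)]$.

Taking $x=(\frac12,\dots,\frac12)$ and using $|\alpha|=f|\beta|$ shows that the image of $f$ meets the open cell of $c$. Hence $\dim c\le n_0$. Now
$$g_{\sigma'}=|\alpha\tau|A=[c;bA],$$
and the variations of the coordinates of $bA$ sum to at most $n_0/N<1/16$. So $(c,bA)$ is a monotone chart for $g_{\sigma'}$. Computing with this chart gives
$$\psi(\sigma')=c\cdot(b\bar A)=(\alpha\tau)\bar A=\alpha\gamma_{N,j}(\sigma).$$

**Step 4: the homotopy.** Let $\sigma$ be an $m$-cell of $\operatorname{sd}_NC$, and choose a monotone chart $(c,u)$ for $g_\sigma$. For $(t,s)\in P^m\times I$, put $w=\bar u$ and $x=hu(t)$.

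In case (a), define
$$H_\sigma(t,s)=[c;\mu(x,|w|(t),s)],\qquad H'_\sigma(t,s)=[c;\mu(|w|(t),x,s)].$$
In case (b), the same expressions define monotone maps $[1]^n\times[1]^m\times[1]\to[1]^n$,
$$\kappa_w(y,v,e)=\mu(y,w(v),e),\qquad\kappa'_w(y,v,e)=\mu(w(v),y,e),$$
and we define
$$H_\sigma(t,s)=[c\cdot\kappa_w;(x,t,s)],\qquad H'_\sigma(t,s)=[c\cdot\kappa'_w;(x,t,s)].$$
Each of these maps is a continuous monotone map into a cube followed by a characteristic map. So each is a stream map, by (S2).

By (2), each formula takes the same value on $(c\delta,w,x)$ as on $(c,\delta w,\delta x)$. In case (b), this uses (2) in the form $\delta\kappa_w=\kappa_{\delta w}(\delta\times1\times1)$, and likewise for $\kappa'$. Thus the formulas depend only on the class (4), and not on the chart.

We may therefore use the charts of Step 2 again. They give
$$H_{\sigma\rho}(t,s)=H_\sigma(|\rho|t,s),\qquad H_{\lambda\sigma}=|\lambda|H_\sigma,$$
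and likewise for $H'$. The first identity uses $|w\rho|=|w||\rho|$ in case (a) and $\kappa_{w\rho}=\kappa_w(1\times\rho\times1)$ in case (b). So the maps glue to natural directed homotopies
$$H,H':|\operatorname{sd}_NC|\times I\to|D|.$$

At $s=0$ we have, in both cases,
$$H_\sigma(t,0)=[c;hu(t)]=hg_\sigma(t),\qquad H'_\sigma(t,0)=|c\cdot\bar u|(t)=|\psi(\sigma)|(t),$$
using (1). At $s=1$ the two homotopies agree, by the symmetry of $\mu$. With (3), this gives
$$|\psi|\sim hf\varphi\sim f\varphi .\qquad∎$$

## 5. Proof of Theorem 2

A zigzag of directed homotopies concatenates to a homotopy through stream maps.

Conversely, let $(f_t)$ be a homotopy through stream maps. By compactness and the tube lemma, there is a partition $0=t_0<\dots<t_r=1$ such that, for every $l$ and every point $x$ of every value of $X$, the points $f_{t_l}(x)$ and $f_{t_{l+1}}(x)$ lie in a common chart domain. So we may assume that $f(x)$ and $f'(x)$ always lie in a common chart domain $U$. With $(c,u)$ its chart, put
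$$H(x,s)=\big[c;\mu\big(hu(fx),\,hu(f'x),\,s\big)\big].$$

Apply Lemma 4 to a two-point set $Z$ mapped to $fx$ and $f'x$, with $F=I^2$ and $\Lambda(y,y')=\mu(hy,hy',s)$. It shows that $H(x,s)$ can be computed from any chart for this pair of points. So $H$ is well defined, and it is natural by (C). It is a stream map by (S2), applied to the open sets $(f^{-1}U\cap f'^{-1}U)\times I$.

By (1), $H$ starts at $hf$. Exchanging $f$ and $f'$ gives a directed homotopy that starts at $hf'$ and ends at the same map as $H$. By (3), $f\sim hf\sim hf'\sim f'$. ∎

## 6. The map $\gamma^{k-3}\bar\gamma\gamma\bar\gamma$

In the notation of [4], $\operatorname{sd}=\operatorname{sd}_2$, $\gamma=\gamma_{2,0}$ and $\bar\gamma=\gamma_{2,1}$. Also $\operatorname{sd}^k=\operatorname{sd}_{2^k}$, and the iterated homeomorphism $\varphi^k$ is our $\varphi$.

We read words in $\gamma,\bar\gamma$ as horizontal composites of natural transformations. Comparing thresholds gives
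$$\gamma_{2,e}\circ\operatorname{sd}(\gamma_{N,j})=\gamma_{2N,\,2j+e}.$$
Hence $\bar\gamma\gamma\bar\gamma=\gamma_{8,5}$ and $\gamma^{k-3}\bar\gamma\gamma\bar\gamma=\gamma_{2^k,\,5\cdot2^{k-3}}$. This map rounds at $3/8$, so Theorem 1 contains both approximation theorems of [4].

One computation in [4, §5.2] composes in the other order, namely
$$\gamma_{2,e}\circ(\gamma_{N,j})_{\operatorname{sd}Y}=\gamma_{2N,\,eN+j}.$$
In that order the word would denote $\gamma_{2^k,5}$. The next example shows that the approximation theorem would then be false, so the reading above is the necessary one.

**Proposition 5.** *For each $j\ge0$ there are data as in Theorem 1(a), with $\mathcal G$ trivial, $D$ finite and $B\subset C=\Delta[2]$, such that $\alpha\gamma_{N,j}$ does not extend to $\operatorname{sd}_NC$ for any $N>j$.*

*Proof.* Let $L=j+2$. Consider the cubical set whose $n$-cubes are the functions $\{0,1\}^n\to\{0,\dots,L\}$ any two of whose values differ by at most $1$. Let $Q$ be its 2-skeleton. Let $D$ be the cone obtained from $Q\otimes\square[1]$ by collapsing $Q\otimes\{1\}$ to a vertex $*$.

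Put $t_i=1-2^{-i}$. Label the grid point $(t_i,t_l)\in[0,1)^2$ by
$$\min\big(L,\max(0,\lfloor(i-l)/2\rfloor)\big).$$
The four labels of each grid rectangle form a 2-cube of $Q$. Rescaling each rectangle onto its 2-cube defines a continuous map $g:[0,1)^2\to|Q|$ with $g(y,y)=0$. If $y$ is bounded away from $1$, then $g(x,y)=L$ for all $x$ near $1$. So $g$ extends continuously by $g(1,y)=L$ for $y<1$.

On $|C|=\{1\ge x\ge y\ge0\}$, define
$$f(x,y)=(g(x,y),y)\ \text{ for }y<1,\qquad f(1,1)=*.$$
Every neighbourhood of $*$ contains the image of some $|Q|\times(1-\varepsilon,1]$, so $f$ is continuous.

An increasing segment that avoids $(1,1)$ maps to a finite chain of increasing segments. If a segment ends at $(1,1)$ and maps into an open set $U$, a short final part of its image can be replaced by a cone line inside $U$. So $f$ is a stream map by (S1). On the union $B$ of the edges $x=y$ and $x=1$, it realizes a simplicial map $\alpha$.

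Let $y=1-(j+1)/N$. In $\operatorname{sd}_NC$, a directed path of $j+1$ edges leads from $(y,y)$ to $(1,y)$. The map $\alpha\gamma_{N,j}$ sends these endpoints to the vertices $0$ and $L$. In $\operatorname{tri}D$, no edge leads from $*$ to another vertex, and an edge between labelled vertices changes the label by at most $1$. So every directed edge path from $0$ to $L$ has at least $j+2$ edges, and no extension exists. ∎

## References

1. M. Bökstedt, W. C. Hsiang and I. Madsen, *The cyclotomic trace and algebraic K-theory of spaces*, Invent. Math. 111 (1993), 465–539.
2. L. Fajstrup, *Dipaths and dihomotopies in a cubical complex*, Adv. Appl. Math. 35 (2005), 188–206.
3. S. Krishnan, *A convenient category of locally preordered spaces*, Appl. Categ. Structures 17 (2009), 445–466.
4. S. Krishnan, *Cubical approximation for directed topology I*, Appl. Categ. Structures 23 (2015), 177–214; arXiv:1012.0509. Section numbers and notation refer to the arXiv version.
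5. S. Krishnan, *Cubical approximation for directed topology, II*, Algebr. Geom. Topol. 26 (2026), 135–199; arXiv:2309.16619.
6. S. Krishnan and C. Ogle, *The uniform homotopy category*, arXiv:2109.08576.
7. M. Raussen, *Trace spaces in a pre-cubical complex*, Topology Appl. 156 (2009), 1718–1728.
8. M. Raussen, *Strictifying and taming directed paths in Higher Dimensional Automata*, arXiv:2006.05797.
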